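\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\ucal}{\mathcal{U}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{conj}[theo]{{\sc Conjecture}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}

\title[Non-analytic solutions on stratified groups]{Non-analytic solutions of homogeneous operators of arbitrary order on stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a stratified Lie group which is neither abelian nor a M\'etivier group, and let $P$ be a homogeneous left invariant differential operator on $G$ with horizontal symbol $p$. We prove that if $P$ is analytic hypoelliptic, then the Fourier transform of $\log p$ vanishes on an explicit non-empty cone. It follows that no such operator of order at most three is analytic hypoelliptic, and that in every order the analytic hypoelliptic operators form a nowhere dense set of measure zero. The operators may have complex coefficients and need not be self-adjoint.
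\end{abstract}

\maketitle

\section{Introduction}

An old problem in the regularity theory of degenerate elliptic equations is to decide which stratified nilpotent Lie groups carry analytic hypoelliptic operators that are left invariant and homogeneous. The main positive result is due to M\'etivier \cite{M}, following work of Tartakoff and Treves. On a group of step two whose commutator forms are all non-degenerate, every homogeneous hypoelliptic operator is analytic hypoelliptic. Since the work of Helffer \cite{H} and Christ \cite{C} it has been expected that no other non-abelian group carries such an operator. In this article we prove this, on every stratified group, for all operators of order at most three and for almost all operators of each higher order. The remaining operators satisfy an explicit equation, and we do not exclude them (see \S \ref{CONJ}).

We first fix notation. Let $G$ be the simply connected group with Lie algebra
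$$\g = \g_1 \oplus \cdots \oplus \g_s, \qquad [\g_1, \g_j] = \g_{j+1}, \qquad r = \dim \g_1 .$$
We identify $G$ with $\g$ by the exponential map, put $\g' = [\g, \g]$, and write $\delta_t$ for the dilation which equals $t^j$ on $\g_j$. The complex left invariant differential operators homogeneous of degree $m$ form a finite dimensional space $\ucal_m$. A covector $\xi \in \g_1^*$, extended by zero on $\g'$, defines a character $\chi_{\xi} = e^{i \xi}$ of $G$. The {\it horizontal symbol} of $P \in \ucal_m$ is the homogeneous polynomial $p$ given by $P \chi_{\xi} = p(\xi) \chi_{\xi}$. The order $m$ of $P$ is always positive.

We call $p$ {\it admissible} if it has no zeros on $\g_1^* \setminus 0$ and has a continuous logarithm there. The second condition is automatic when $r \geq 3$. For admissible $p$ we put
\begin{equation} \label{KAPPA}
\kappa_p(x) = (2 \pi)^{-r} \int_{\g_1^*} e^{- i \xi(x)} \log p(\xi)\, d\xi, \qquad x \in \g_1 \setminus 0 .
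\end{equation}
The transform is taken in the sense of distributions. Away from the origin it is a smooth function, homogeneous of degree $-r$ and independent of the branch of the logarithm.

Next, we define the cones
$$\Sigma_{\nu} = \{ w \in \g_1 \setminus 0 : [w, \g_{\nu - 1}] \neq \g_{\nu} \}, \qquad \nu = 2, 3,$$
and put $\Sigma = \Sigma_2$ if $\Sigma_2 \neq \emptyset$, and $\Sigma = \Sigma_3$ otherwise. A {\it M\'etivier group} is a group of step two with $\Sigma_2 = \emptyset$. We check in \S \ref{RED} that $\Sigma$ is empty only for abelian and M\'etivier groups. We prove:

\begin{theo} \label{MAIN}
Let $G$ be a non-abelian stratified group and let $P \in \ucal_m$. Suppose that every continuous solution of $P u = 0$ on $G$ is real analytic. Then $p$ is admissible and
$$\kappa_p(w) = 0 \quad \mbox{for all } w \in \Sigma .$$
\end{theo}

The obstruction involves only the horizontal symbol. It is unaffected by the terms of $P$ which contain commutators, although these terms do affect $C^{\infty}$ hypoellipticity. It is also non-trivial in every order:

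\begin{cor} \label{GENERIC}
Let $G$ be neither abelian nor M\'etivier, and let $m \geq 1$. Then the analytic hypoelliptic elements of $\ucal_m$ lie in a complex hypersurface of the open set of operators with admissible symbol. In particular, they form a nowhere dense set of measure zero.
\end{cor}

For even $m$, the hypoelliptic operators form a non-empty open subset of $\ucal_m$ \cite{HN}. Together with M\'etivier's theorem, the corollary therefore gives a classification: {\it for each even $m$, the set of analytic hypoelliptic operators in $\ucal_m$ has positive measure if and only if $G$ is abelian or M\'etivier.}

In low orders there are no exceptions at all.

\begin{cor} \label{LOW}
Let $G$ be neither abelian nor M\'etivier. Then $P \in \ucal_m$ is not analytic hypoelliptic if $m = 2$ or if $m$ is odd. The same holds if $p$ is a power of a complex quadratic form, or a product of real quadratic forms.
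\end{cor}

On many groups there are no exceptions in any order. The next statement overlaps with \cite{H, C}.

\begin{cor} \label{ALL}
Let $G$ be neither abelian nor M\'etivier, and suppose that $r = 2$ or $\dim \g_2 \geq r$. Then no $P \in \ucal_m$, $m \geq 1$, is analytic hypoelliptic.
\end{cor}

\subsection{Discussion and plan of the proof}

The simplest example is that of Baouendi-Goulaouic \cite{BG}. On the product of the three dimensional Heisenberg group with a line, the sub-Laplacian acts in a family of irreducible representations as $-\partial_x^2 + x^2 + \zeta^2$, $\zeta \in \R$. This operator is invertible for real $\zeta$, but it has a kernel at the complex points $\zeta = \pm i \sqrt{2j+1}$. Each such point produces a non-analytic solution. For a general operator the dependence on $\zeta$ is polynomial and non-self-adjoint, and the difficulty is to show that even one such point exists.

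Fix $w_0 \in \Sigma = \Sigma_{\nu}$. In \S \ref{RED} we pass to a quotient of $G$ of step $\nu$ with the same first layer, which we call the {\it reduced group}. It comes with a splitting $\g_1 = V \oplus W$, where $w_0 \in W$, and with an irreducible unitary representation $\pi$ on a Hilbert space $\hcal$. We regard $W^*$ as the annihilator of $V$ in $\g_1^*$. On the space $\hcal^{\infty}$ of smooth vectors we put
$$\pi_{\zeta} = \chi_{\zeta} \otimes \pi, \qquad L(\zeta) = \pi_{\zeta}(P), \qquad \zeta \in W^*_{\C} .$$

Recall that $P$ is a {\it Rockland operator} if it is injective on the smooth vectors of every non-trivial irreducible unitary representation. In the next three lemmas, $P$ is a Rockland operator on the reduced group.

\begin{lem} \label{DET}
The closure of $L(\zeta)$ has the same domain $\dcal$ for all real $\zeta$, and maps it bijectively onto $\hcal$. For complex $\zeta$, $L(\zeta)$ extends to a bounded operator $\dcal \to \hcal$. There is an entire function $D$ of finite order on $W^*_{\C}$ which vanishes exactly where this extension has a non-zero kernel.
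\end{lem}

The principal step is a trace formula for $\log D$ on the real domain. For a function $F$ of polynomial growth on $W^*$, let $\check{F}$ be the distribution on $W$ with $F(\zeta) = \int_W e^{i \zeta(w)} \check{F}(w)\, dw$.

\begin{lem} \label{TRACE}
Let $\eta \in W^*$, let $N$ be large, and put $F = \partial_{\eta}^{N+1} \log D$ on $W^*$. Then $F$ has polynomial growth and $\check{F}$ is continuous on $W \setminus 0$. For $w \in W \setminus 0$,
$$\check{F}(\epsilon w) = \epsilon^{N + 1 - r}\, c(\epsilon w) \left( (i \eta(w))^{N+1} \kappa_p(w) + o(1) \right), \qquad \epsilon \to 0^+,$$
where $c$ is a nowhere vanishing function on $W \setminus 0$ which does not depend on $P$.
\end{lem}

If $D$ has no complex zeros, then $\log D$ is a polynomial and $\check{F}$ is supported at the origin. So $\kappa_p(w_0) \neq 0$ forces $D$ to vanish somewhere. The last lemma is a version of the standard obstruction \cite{BG, H}.

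\begin{lem} \label{SOL}
If $D$ has a zero, then $P u = 0$ has a continuous solution on the reduced group which is not real analytic.
\end{lem}

We now compare this with earlier work. Helffer \cite{H} reduced the problem to nonlinear eigenvalue problems, and applied the reduction to degenerate groups of step two and to examples of step three (see also Pham The Lai-Robert \cite{PR}). Christ \cite{C} proved non-existence in all orders on a class of groups of higher step which includes the Engel group. There $L(\zeta)$ is an ordinary differential operator. The idea of finding zeros of an entire function of finite order from its behavior on the real axis appears in his treatment of Wronskians. We claim no novelty for the cases covered by these papers.

In several variables, Chanillo-Helffer-Laptev \cite{CHL}, Helffer-Robert-Wang \cite{HRW} and Aboud-Robert \cite{AR} used traces to find eigenvalues of the pencils $-\Delta + (q(x) - \zeta)^2$, with $q$ an elliptic polynomial, in various dimensions. Our argument is also a trace argument, and it resembles the use of Poisson formulas to produce scattering resonances. The new point is that the leading singularity of the trace can be computed for an arbitrary Rockland operator. The computation applies in particular to groups such as Example (iii) of \S \ref{EXAMPLES}, which have neither a degenerate step two quotient nor an Engel quotient.

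\subsection{\label{CONJ} The conjecture for the remaining symbols}

The full expectation mentioned above is the following.

\begin{conj} \label{HC}
If $G$ is neither abelian nor M\'etivier, then no $P \in \ucal_m$, $m \geq 1$, is analytic hypoelliptic.
\end{conj}

We do not prove Conjecture \ref{HC} in full. Our results show that a counterexample must have even order $m \geq 4$ and must satisfy $\kappa_p|_{\Sigma} = 0$. Symbols with this property exist (\S \ref{FINAL}), and for them the leading term in Lemma \ref{TRACE} gives no information.

\section{Reduced groups and their characters}

This section collects the algebra and the representation theory that we need. General references are \cite{CG, FR}.

\subsection{\label{RED} The reduced group}

Suppose that $\Sigma_2 = \emptyset$ and $\g_3 \neq 0$. For $w \neq 0$, the map $\ad w: \g_1 \to \g_2$ is onto and kills $w$, so $\dim \g_2 < r$. Hence for any non-zero $\ell \in \g_3^*$, the map $w \mapsto \ell([w, \cdot])$ from $\g_1$ to $\g_2^*$ has a kernel, and $\Sigma_3 \neq \emptyset$. Thus $\Sigma \neq \emptyset$ unless $G$ is abelian or M\'etivier.

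Now let $w_0 \in \Sigma = \Sigma_{\nu}$. Choose a non-zero $\ell \in \g_{\nu}^*$ which vanishes on $[w_0, \g_{\nu - 1}]$. We divide $\g$ by the graded ideal $\ker \ell \oplus \g_{\nu + 1} \oplus \cdots$. If $\nu = 3$, we then divide by the space of elements of the second layer which have become central. The result is the reduced group, and until \S \ref{PROOF} the letters $G$ and $\g$ refer to it. The first layer and the horizontal symbol are unchanged. The top layer is a line $\R Z$ with $\ell(Z) = 1$. Put
$$W = \{ w \in \g_1 : [w, \g_{\nu - 1}] = 0 \} \ni w_0,$$
and let $V$ be a complement of $W$ in $\g_1$.

If $\nu = 2$, then $G$ is the product of $W$ and the Heisenberg group $V \oplus \R Z$. We let $\pi$ be the Schr\"odinger representation with $\pi(z Z) = e^{i z}$, extended trivially to $W$.

If $\nu = 3$, then $\langle x, y \rangle = \ell([x, y])$ is a perfect pairing of $V$ with $\g_2$. Also $[w, \g_1] = \g_2$ for all $w \in \g_1 \setminus 0$, since this was true before taking the quotient.

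\begin{prop} \label{ALG}
If $\nu = 3$, then $\mathfrak{a} = W \oplus \g_2 \oplus \R Z$ is an abelian ideal. For each $w \in W \setminus 0$, the form
$$b_w(x, x') = \langle x, [x', w] \rangle, \qquad x, x' \in V,$$
is symmetric and non-degenerate.
\end{prop}

\begin{proof}
Since $[W, \g_2] = 0$, the Jacobi identity gives $[x, [w, w']] = 0$ for $x \in \g_1$ and $w, w' \in W$. The pairing is perfect, so $[W, W] = 0$. Hence $\mathfrak{a}$ is abelian, and it is an ideal because it contains $\g'$. The symmetry of $b_w$ follows from the Jacobi identity and $[[x, x'], w] = 0$. Finally, $\ad w$ maps $\g_1$ onto $\g_2$ and kills $W$. It therefore maps $V$ bijectively onto $\g_2$, and $b_w$ is non-degenerate.
\end{proof}

Extend $\ell$ by zero on the lower layers. The form $\ell([\cdot, \cdot])$ on $\g$ has rank $2 \dim V$, and $\mathfrak{a}$ is isotropic of codimension $\dim V$. So $\mathfrak{a}$ is a polarization. For $\nu = 3$ we let $\pi$ be the irreducible representation induced from the character $e^{i \ell}$ of $\exp \mathfrak{a}$. Again $\pi(z Z) = e^{i z}$.

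\subsection{\label{EXAMPLES} Model examples}

We illustrate the construction with the sub-Laplacian on three groups.
\medskip

\noindent{\bf (i)} For $\nu = 2$, $L(\zeta)$ is a harmonic oscillator plus $\zeta \cdot \zeta$.
\medskip

\noindent{\bf (ii)} The Engel algebra has $[X_1, X_0] = Y$ and $[X_1, Y] = Z$. Here $W = \R X_0$ and $L(\zeta) = -\partial_x^2 + (\zeta + x^2/2)^2$.
\medskip

\noindent{\bf (iii)} Let $\g$ have the basis $X_0, \dots, X_3, Y_1, Y_2, Y_3, Z$, with non-zero brackets
$$[X_0, X_i] = [X_j, X_k] = Y_i, \qquad [X_i, Y_i] = a_i Z,$$
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$ and $a = (1, 1, -2)$. The Jacobi identity reduces to $a_1 + a_2 + a_3 = 0$. The center is $\R Z$, and the quotient by it is the quaternionic Heisenberg algebra. So every proper graded quotient is abelian or M\'etivier. Here $L(\zeta)$ is a Schr\"odinger operator on $\R^3$ with a linear magnetic field and the potential $(\zeta - \frac{1}{2} \sum a_i x_i^2)^2$, whose quadratic form is indefinite. As far as we recall, algebras of this kind have been studied by Le Donne, Nalon and Rizzi, and we do not claim the example as new.

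\subsection{The character}

For $f \in \scal(G)$ and a unitary representation $\rho$, put $\rho(f) = \int f(g) \rho(g)\, dg$. We write $f_t = t^{-Q} f \circ \delta_t^{-1}$, where $Q = \sum j \dim \g_j$. The map $f \mapsto \pi(f)$ is continuous from $\scal(G)$ to the trace class \cite[\S 4.2]{CG}, and $\pi_{\zeta}(f) = \pi(\chi_{\zeta} f)$.

It follows that there is a number $b$, depending only on $G$ and $\pi$, such that for every $f$ and $j$,
\begin{equation} \label{NORM}
\| \pi_{\zeta}(f_t) \|_1 \leq C_{f, j}\, (1 + |\zeta|)^b\, t^{-b} (1 + t)^{-j}, \qquad \zeta \in W^*,\; t > 0 .
\end{equation}
Indeed, a fixed Schwartz seminorm of $\chi_{\zeta} f_t$ is $O((1 + |\zeta|)^b (t + t^{-1})^b)$. The decay for large $t$ comes from iterating $\pi_{\zeta}(f_t) = i t^{-\nu} \pi_{\zeta}((Z f)_t)$. We also have the trivial bound $\| \pi_{\zeta}(f_t) \| \leq \| f \|_{L^1}$.

\begin{prop} \label{CHAR}
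For $f \in \scal(G)$ there is $\Theta f \in L^1(W)$ such that
$$\tr \pi_{\zeta}(f) = \int_W e^{i \zeta(w)}\, \Theta f(w)\, dw, \qquad \zeta \in W^* .$$
For $w \neq 0$ it is given by
$$\Theta f(w) = c(w) \int_{\g'} f(w + U)\, e^{i \varphi_w(U)}\, dU .$$
Here $c$ is continuous and nowhere zero, and $\varphi_w(U)$ is real, continuous, and satisfies $\varphi_{\epsilon w}(\delta_{\epsilon} U) = \epsilon^{\nu} \varphi_w(U)$ for $\epsilon > 0$.
\end{prop}

\begin{proof}
For $\nu = 2$ this is the character formula of the Heisenberg group, with $c$ a positive constant and $\varphi_w(z Z) = z$.

Let $\nu = 3$. Integrating the kernel of the induced representation over the diagonal \cite[\S 4.2]{CG} gives
$$\tr \pi(f) = \int_V \left( \int_{\mathfrak{a}} f(A)\, e^{i \ell(e^{\ad x} A)}\, dA \right) dx .$$
For $A = w + y + z Z$ the phase equals $z + \langle x, y \rangle + \frac{1}{2} b_w(x, x)$. So the first formula holds with
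$$\Theta f(w) = \int_V e^{\frac{i}{2} b_w(x,x)} \left( \iint f(w + y + z Z)\, e^{i z + i \langle x, y \rangle}\, dy\, dz \right) dx .$$
The inner integral is a Schwartz function of $(w, x)$, so $\Theta f \in L^1(W)$. For $w \neq 0$, the form $b_w$ is non-degenerate by Proposition \ref{ALG}. The Fourier transform of an imaginary Gaussian then gives the second formula, with
$$c(w) = c_0\, |\det b_w|^{-1/2} e^{\frac{i \pi}{4} \sgn b_w}, \qquad \varphi_w(y + z Z) = z - \tfrac{1}{2} b_w^{-1}(y, y) .$$
Here $c_0 > 0$, and $b_w^{-1}$ is the dual form on $\g_2 = V^*$.
\end{proof}

\subsection{Heat kernels}

We use the following known result.

\begin{theo} \label{HEAT} \cite[Theorem 4.25]{FS}, \cite[\S\S 4.1--4.2]{FR}
Let $R$ be a positive Rockland operator of degree $\mu$. There is $h \in \scal(G)$ such that, in every irreducible unitary representation $\rho$, the operator $\rho(R)$ is essentially self-adjoint on the smooth vectors and $\rho(h_t) = \exp(- t^{\mu} \rho(R))$.
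\end{theo}

If $P \in \ucal_m$ is a Rockland operator and $P^*$ is its formal adjoint, the theorem applies to $P^* P$. Applying right and left invariant derivatives to $h$, we obtain for each $A \in \ucal_a$ a function $k^A \in \scal(G)$ such that, on smooth vectors,
\begin{equation} \label{KA}
\rho(k^A_t) = t^{a + m}\, \rho(A)\, e^{- t^{2m} \rho(P^* P)}\, \rho(P^*) .
\end{equation}

\subsection{The index on Heisenberg groups}

\begin{prop} \label{INDEX}
If $P$ is a Rockland operator on a Heisenberg group, then $p$ is admissible and $P^*$ is a Rockland operator.
\end{prop}

\begin{proof}
Let $r = 2n$. The characters show that $p$ has no real zeros other than $0$. In a Schr\"odinger representation, $P$ has a polynomial Weyl symbol whose leading part is $p \circ J$, where $J: \R^{2n} \to \g_1^*$ is a linear isomorphism. Such an operator is Fredholm, and its kernel and that of its adjoint lie in $\scal(\R^n)$. Its index vanishes if the symbol is null-homotopic as a map $S^{2n-1} \to \C \setminus 0$. For $n = 1$ the index equals the winding number, up to a fixed sign \cite[\S 25]{Sh}, \cite[Theorem 19.3.1]{Ho}.

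For $n \geq 2$ the sphere is simply connected, so the index is zero. For $n = 1$, changing the sign of the central character reverses the orientation of $J$, and hence the sign of the index. Both indices are non-positive by injectivity, so both vanish, as does the winding number. Thus $P^*$ is injective in every Schr\"odinger representation.
\end{proof}

\section{The operators $\pi_{\zeta}(A) L(\zeta)^{-1}$}

In this section and the next, $P \in \ucal_m$ is a Rockland operator on the reduced group. The following lemma expresses the inverse of $L(\zeta)$ through dilates of Schwartz functions on $G$.

\begin{lem} \label{INV}
Let $\zeta \in W^*$. The closure $T$ of $L(\zeta)$ has a bounded inverse on $\hcal$. For $A \in \ucal_a$ with $0 \leq a < m$, the integral
\begin{equation} \label{EA}
E_A(\zeta) = 2 m \int_0^{\infty} t^{m - a - 1}\, \pi_{\zeta}(k^A_t)\, dt
\end{equation}
converges in each Schatten class $S_q$ with $q > \max(b,1)$, and
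\begin{equation} \label{LEFT}
\pi_{\zeta}(A) v = E_A(\zeta) L(\zeta) v, \qquad v \in \hcal^{\infty} .
\end{equation}
\end{lem}

\begin{proof}
We first note that $P^*$ is injective in every non-trivial irreducible representation which is trivial on $Z$. For characters this is clear, and there is nothing more to check if $\nu = 2$. If $\nu = 3$, then $\g / \R Z$ is M\'etivier. So any other such representation factors through a Heisenberg quotient, and Proposition \ref{INDEX} applies. Consequently
$$R_1 = (P^* P)^{\nu} + (-Z^2)^m, \qquad R_2 = (P P^*)^{\nu} + (-Z^2)^m$$
are positive Rockland operators of degree $2 m \nu$. Let $h^1, h^2$ be the functions given by Theorem \ref{HEAT}. The self-adjoint operators $(T^* T)^{\nu} + 1$ and $(T T^*)^{\nu} + 1$ extend $\pi_{\zeta}(R_1)$ and $\pi_{\zeta}(R_2)$. By essential self-adjointness,
$$\pi_{\zeta}(h^1) = e^{-1 - (T^* T)^{\nu}}, \qquad \pi_{\zeta}(h^2) = e^{-1 - (T T^*)^{\nu}} .$$

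These operators are of trace class, so $T^* T$ and $T T^*$ have discrete spectrum. Their non-zero eigenvalues agree with multiplicity. The kernel of $T$ lies in the range of $\pi_{\zeta}(h^1)$, hence in $\hcal^{\infty}$, and so it is zero. As in the McKean-Singer formula, we get
$$\dim \ker T^* = e \, \tr \pi_{\zeta}(h^2 - h^1) .$$
By Proposition \ref{CHAR}, the right side is continuous in $\zeta \in W^*$ and tends to zero at infinity. It is an integer and $W \neq 0$, so it vanishes identically. Thus $T$ is invertible.

By (\ref{NORM}) and interpolation with the operator norm, $\| \pi_{\zeta}(k^A_t) \|_q$ is $O(t^{-b/q})$ as $t \to 0$ and decays rapidly as $t \to \infty$. This proves the convergence of (\ref{EA}). For $v \in \hcal^{\infty}$, the spectral theorem gives
$$v = 2 m \int_0^{\infty} t^{2m - 1} e^{- t^{2m} T^* T}\, T^* T v\, dt .$$
Pairing this with $\pi_{\zeta}(A^*) v'$, where $v' \in \hcal^{\infty}$, and using (\ref{KA}), we obtain (\ref{LEFT}).
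\end{proof}

\section{Proof of Lemma \ref{DET} and Lemma \ref{TRACE}}

\subsection{Proof of Lemma \ref{DET}}

For $\eta \in W^*$, the rule $X \mapsto i \eta(X)$ extends to a derivation of the enveloping algebra, because $\eta$ vanishes on $\g'$. This derivation lowers degrees by one, and $\pi_{\zeta}$ carries it to the derivative $\partial_{\eta}$ in $\zeta$. By Taylor's formula,
$$L(\zeta') = L(\zeta) + \sum_{1 \leq |\alpha| \leq m} (\zeta' - \zeta)^{\alpha}\, \pi_{\zeta}(P_{\alpha}), \qquad P_{\alpha} \in \ucal_{m - |\alpha|} .$$
It follows from (\ref{LEFT}) that $\| L(\zeta') v \| \leq C_{\zeta, \zeta'} \| L(\zeta) v \|$ on $\hcal^{\infty}$, for real $\zeta$ and complex $\zeta'$. In particular, the norms $\| L(\zeta) v \|$ with $\zeta$ real are equivalent. Together with Lemma \ref{INV}, this proves the assertions about $\dcal$.

Fix an integer $q > \max(b, 1)$. Then $L(\zeta) L(0)^{-1} = I + B(\zeta)$, where
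$$B(\zeta) = \sum_{1 \leq |\alpha| \leq m} \zeta^{\alpha} E_{P_{\alpha}}(0)$$
is a polynomial with values in $S_q$. We define $D$ as the regularized determinant
$$D(\zeta) = {\det}_q (I + B(\zeta)) .$$
By \cite[Chapter 9]{Si}, $D$ is entire, it vanishes exactly where $I + B(\zeta)$ has a kernel, and
\begin{equation} \label{ORDER}
\log |D(\zeta)| \leq C \| B(\zeta) \|_q^q \leq C' (1 + |\zeta|)^{q m} .
\end{equation}
This proves the lemma. \qed

\subsection{Proof of Lemma \ref{TRACE}}

Near the real domain $D$ has no zeros, and the formula for the derivative of a regularized determinant reads
$$\partial_{\eta} \log D = \tr \left( \partial_{\eta} B\, (-B)^{q - 1} (I + B)^{-1} \right) .$$
The operator under the trace is a holomorphic function with values in $S_1$. As a bounded operator it equals
$$\partial_{\eta} B\, (I + B)^{-1} - \sum_{j = 0}^{q - 2} \partial_{\eta} B\, (-B)^j .$$
The sum is a polynomial in $\zeta$ of degree less than $q m$. The first term is $(\partial_{\eta} L) L^{-1}$. Write $\partial_{\eta} L(\zeta) = \pi_{\zeta}(P')$, where $P' \in \ucal_{m-1}$ has horizontal symbol $\partial_{\eta} p$, and put $k = k^{P'}$. For real $\zeta$, Lemma \ref{INV} gives
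$$(\partial_{\eta} L) L^{-1} = 2 m \int_0^{\infty} \pi_{\zeta}(k_t)\, dt .$$

Now take $N \geq q m$ and differentiate $N$ times. This removes the polynomial. Since
$$\partial_{\eta}^N \pi_{\zeta}(k_t) = \pi_{\zeta}\big( (i \eta)^N k_t \big) = t^N \pi_{\zeta}\big( ((i \eta)^N k)_t \big)$$
and $N > b$, the differentiated integral converges in trace norm by (\ref{NORM}), with a bound $C (1 + |\zeta|)^b$. Hence $F$ has polynomial growth, and
\begin{equation} \label{FINT}
F(\zeta) = 2 m \int_0^{\infty} \tr \pi_{\zeta}\big( (i \eta)^N k_t \big)\, dt ,
\end{equation}
where the integral also converges in $\scal'(W^*)$.

By Proposition \ref{CHAR} and a change of variables,
\begin{equation} \label{THETAT}
\Theta k_t(w) = c(w)\, t^{-r} \int_{\g'} k(w/t + U)\, e^{i \varphi_w(\delta_t U)}\, dU, \qquad w \neq 0 .
\end{equation}
Since $k$ is a Schwartz function,
\begin{equation} \label{DOM}
t^{-r} \int_{\g'} |k(x/t + U)|\, dU \leq C (t + |x|)^{-r}, \qquad x \in \g_1 .
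\end{equation}
The right side is integrable in $t$, locally uniformly in $x \neq 0$, because $r \geq 2$. We may therefore transform (\ref{FINT}) under the integral sign. On $W \setminus 0$ the result is the continuous function
$$\check{F}(w) = 2 m\, (i \eta(w))^N \int_0^{\infty} \Theta k_t(w)\, dt .$$

We replace $w$ by $\epsilon w$ and $t$ by $\epsilon t$. By (\ref{THETAT}) and the homogeneity of $\varphi$,
$$\frac{\check{F}(\epsilon w)}{\epsilon^{N + 1 - r} c(\epsilon w)} = 2 m\, (i \eta(w))^N \int_0^{\infty} \! \int_{\g'} t^{-r} k(w/t + U)\, e^{i \epsilon^{\nu} \varphi_w(\delta_t U)}\, dU\, dt .$$
By (\ref{DOM}) and dominated convergence, this tends to $(i \eta(w))^N K(w)$ as $\epsilon \to 0$, where
$$K(x) = 2 m \int_0^{\infty} \! \int_{\g'} t^{-r} k(x/t + U)\, dU\, dt, \qquad x \in \g_1 \setminus 0 .$$

To identify $K$, note that it is continuous away from $0$ and is $O(|x|^{1 - r})$. By (\ref{DOM}), the $t$-integral converges in $\scal'(\g_1)$. The integral of $e^{i \xi(x)}$ against the inner integral is $\chi_{\xi}(k_t)$, which is given by (\ref{KA}) with $\rho = \chi_{\xi}$. Hence, as distributions,
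$$\int_{\g_1} e^{i \xi(x)} K(x)\, dx = 2 m \int_0^{\infty} t^{2m - 1}\, \partial_{\eta} p(\xi)\, e^{- t^{2m} |p(\xi)|^2}\, \overline{p(\xi)}\, dt = \frac{\partial_{\eta} p(\xi)}{p(\xi)} .$$
The right side is locally integrable and is the distributional derivative $\partial_{\eta} \log p$. Here $p$ is admissible: for $r \geq 3$ this is automatic, and for $r = 2$ it follows from Proposition \ref{INDEX}, applied to the step two quotient. Thus $K(x) = i \eta(x) \kappa_p(x)$ for $x \neq 0$, and the lemma follows. \qed

\section{\label{PROOF} Proof of Lemma \ref{SOL} and Theorem \ref{MAIN}}

\subsection{Proof of Lemma \ref{SOL}}

Let $v \in \dcal$ be a unit vector with $L(\zeta) v = 0$, where $\zeta \in W^*_{\C}$. Put
$$u(g) = \chi_{\zeta}(g)\, \langle \pi(g) v, v \rangle .$$
Choose $v_j \in \hcal^{\infty}$ converging to $v$ in $\dcal$. The smooth functions $u_j = \chi_{\zeta} \langle \pi(\cdot) v_j, v \rangle$ converge locally uniformly to $u$, and $P u_j = \chi_{\zeta} \langle \pi(\cdot) L(\zeta) v_j, v \rangle$ converges locally uniformly to $0$. So $u$ is a continuous solution of $P u = 0$.

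The character $\chi_{\zeta}$ depends only on the first layer. Hence $|u \circ \delta_j| \leq e^{C j}$ on each compact set, and
$$\tilde{u} = \sum_{j \geq 1} j^{-j}\, u \circ \delta_j$$
is again a continuous solution. Along the top layer it equals
$$\tilde{u}(z Z) = \sum_{j \geq 1} j^{-j} e^{i j^{\nu} z} .$$
The $n$-th derivative of this function at $z = 0$ has modulus $\sum_j j^{\nu n - j}$. For large $n$, the term with $j = \lceil n / \log n \rceil$ is at least $e^{-2n} (n / \log n)^{\nu n}$. Since $\nu \geq 2$, the function $\tilde{u}$ is not analytic. In fact, it lies in no Gevrey class of order less than $\nu$. \qed

\subsection{Proof of Theorem \ref{MAIN}}

We return to the original group $G$, and first show that $P$ is a Rockland operator. The bounded continuous solutions of $P u = 0$ form a Banach space in the supremum norm, and they are smooth by hypothesis. By the closed graph theorem, $|X u(e)| \leq C_X \| u \|_{\infty}$ for $X \in \g_1$. Applying this to dilates and left translates of $u$, we see that $X u = 0$ for all $X \in \g_1$. So $u$ is constant.

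If $\rho(P) v = 0$ for a non-zero smooth vector of an irreducible unitary representation $\rho$, then $\langle \rho(\cdot) v, v \rangle$ is a bounded solution. It is constant, so $v$ is fixed and $\rho$ is trivial. Thus $P$ is a Rockland operator, and so is its image on every graded quotient.

The characters show that $p$ has no non-zero real zeros. So $p$ is admissible if $r \geq 3$. If $r = 2$, then $G$ has a Heisenberg quotient and Proposition \ref{INDEX} applies.

Let $w_0 \in \Sigma$, and form the corresponding reduced group. Solutions on that group pull back to solutions on $G$, so its continuous solutions are analytic. By Lemma \ref{SOL}, $D$ has no zeros. By (\ref{ORDER}), the entire function $\log D$ is then a polynomial, and so $\check{F} = 0$ on $W \setminus 0$. Choose $\eta$ with $\eta(w_0) \neq 0$. Lemma \ref{TRACE} gives $\kappa_p(w_0) = 0$. \qed

\subsection{Proof of the corollaries}

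We note first that $\kappa_p$ cannot vanish on all of $\g_1 \setminus 0$. Otherwise $\log p$ would be a polynomial, whereas it grows like $m \log |\xi|$.

\begin{proof}[Proof of Corollary \ref{GENERIC}]
Fix $w \in \Sigma$. The admissible polynomials of degree $m$ form an open set, and $p \mapsto \kappa_p(w)$ is holomorphic on it. Indeed, up to an additive constant, $\kappa_p(w)$ is a continuous linear functional of $\log p \in C^{\infty}(S^{r-1})$.

Suppose that this function vanished on a connected component, and let $p$ belong to that component. The component contains $p \circ {}^t\! A$ for every $A \in GL^+(\g_1)$, and
$$\kappa_{p \circ {}^t\! A}(w) = (\det A)^{-1} \kappa_p(A^{-1} w) .$$
Since $GL^+(\g_1)$ is transitive on $\g_1 \setminus 0$, we would get $\kappa_p = 0$ there, which is impossible. So $\{ p : \kappa_p(w) = 0 \}$ is a complex hypersurface, possibly empty. The map $P \mapsto p$ is linear and onto, and the corollary follows from Theorem \ref{MAIN}.
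\end{proof}

\begin{proof}[Proof of Corollary \ref{LOW}]
By Theorem \ref{MAIN} we may assume that $p$ is admissible. An odd function has odd winding number on a great circle, so $m$ is even.

Let $p$ be an admissible quadratic form. On any real plane, $p$ is a product of two complex linear forms, each of which is a real isomorphism onto $\C$. They have opposite orientations, because the winding number of $p$ is zero. Along a half circle, the argument of one increases monotonically by $\pi$ and that of the other decreases monotonically by $\pi$. Hence a continuous branch of $\arg p$ differs by less than $\pi$ at any two points of the unit sphere. After multiplying $p$ by a constant, we may therefore write $p(\xi) = A \xi \cdot \xi$ with $\Re A > 0$.

From $\log p = \int_0^{\infty} (e^{-t} - e^{-t p})\, dt/t$ we now obtain
\begin{equation} \label{QUAD}
\kappa_p(x) = - \pi^{-r/2}\, \Gamma(r/2)\, (\det A)^{-1/2}\, (A^{-1} x \cdot x)^{-r/2} .
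\end{equation}
This never vanishes, and it is negative when $A$ is real. Since $\kappa_{p_1 p_2} = \kappa_{p_1} + \kappa_{p_2}$, the function $\kappa_p$ has no zeros for any admissible symbol listed in the corollary. As $\Sigma \neq \emptyset$, Theorem \ref{MAIN} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ALL}]
If $\dim \g_2 \geq r$, then $\Sigma = \g_1 \setminus 0$, and $\kappa_p$ cannot vanish on it. If $r = 2$ and $p$ is admissible, then $p$ is a product of complex linear forms. So $|p|^2$ is a product of positive definite quadratic forms, and (\ref{QUAD}) gives
$$\kappa_p(w) + \overline{\kappa_p(-w)} = \kappa_{|p|^2}(w) < 0 .$$
Since $\Sigma = - \Sigma \neq \emptyset$, again $\kappa_p$ cannot vanish on $\Sigma$.
\end{proof}

\subsection{\label{FINAL} Final remarks}

\mbox{}\medskip

\noindent{\bf (i)} The constant in Lemma \ref{TRACE} can be tested on the Baouendi-Goulaouic example. There $r = 3$, $c = 2 \pi$, and the eigenvalues of $L(\zeta)$ are $\zeta^2 + 2j + 1$, $j \geq 0$. A direct computation gives
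$$\check{F}(w) = - i\, (i w)^N \sum_{j \geq 0} e^{- w \sqrt{2j + 1}} \sim - i\, (i w)^N w^{-2}, \qquad w \to 0^+ .$$
By (\ref{QUAD}), $\kappa_p(w) = - (2 \pi w^3)^{-1}$. So the lemma predicts $2 \pi (i w)^{N+1} \kappa_p(w) = - i (i w)^N w^{-2}$, which agrees.
\medskip

\noindent{\bf (ii)} On the same group, take $p = \xi_1^4 + \xi_2^4 + \xi_3^4$ with $W = \R e_3$. If $\gamma$ is the inverse Fourier transform of $e^{-\xi^4}$, then
$$\kappa_p(e_3) = - 4 \gamma(0)^2 \int_0^{\infty} x^2 \gamma(x)\, dx = 0 .$$
Computations of this kind occur in the theory of embeddings into $L_0$ \cite{KKYY}. Theorem \ref{MAIN} says nothing about this symbol. Yet for the sum of the fourth powers of the three vector fields, $L(\zeta) = \partial_x^4 + x^4 + \zeta^4$ has a kernel at infinitely many complex points. So our condition is sufficient for the existence of non-analytic solutions, but it is not necessary.

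\end{document}
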